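\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\U}{\mathrm U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Ground state representations of compact groups\\ without root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
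\maketitle

\begin{abstract}
Let $G$ be a compact connected group with a continuous $\R$-action $\alpha$
and fixed point group $G^0$. Neeb and Russo showed that all unitary
representations of $G$ are strict ground state representations and that, for
Lie groups, a positivity condition determines which representations of $G^0$
occur on the ground states. We give a short proof of this theorem. It uses
neither holomorphic induction nor the Borchers--Arveson Theorem, and no
maximal tori, roots or highest weights. The main step is an estimate for the
middle factor in the block Gauss decomposition of a matrix. It shows that the
positivity condition makes the singularities of an explicit function
removable, and this function generates the required representation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a compact group on which $\R$ acts continuously by automorphisms
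$\alpha_t$, and let $G^0$ be the group of fixed points. Following Neeb and
Russo \cite{NR24}, a unitary representation $(\pi,\cH)$ of $G$ is a
\emph{ground state representation} if there is a unitary one-parameter group
$U_t=e^{itH}$ with
\begin{equation}\label{eq:cov}
H\ge 0,\qquad U_t\pi(g)U_{-t}=\pi(\alpha_t(g))\qquad(t\in\R,\ g\in G),
\end{equation}
for which $\pi(G)\cH^0$ is total in $\cH$, where $\cH^0:=\ker H$. Then $G^0$
acts on $\cH^0$ by a representation $\pi^0$. One calls $\pi$ \emph{strict} if
each element of the commutant $\pi^0(G^0)'$ is the restriction of an element
of $\pi(G)'$.

For a Lie group $G$, the action on the Lie algebra $\g$ has a semisimple
generator $D$. Let $p_0$ be the projection onto $\g^0=\ker D$ along $D(\g)$,
and let $C_\alpha\subseteq\g^0$ be the closed convex cone generated by the
elements $p_0([Dx,x])$, $x\in\g$. A unitary representation $\rho$ of $G^0$
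has the positive cone $C_\rho:=\{x\in\g^0: -i\,\partial\rho(x)\ge0\}$.

Our subject is the classification theorem of \cite[\S\S 6.2, 7]{NR24}, in
both its Lie and its non-Lie version.

\begin{thm}[Neeb--Russo]\label{thm:main}
Let $G$ be a compact connected group with a continuous $\R$-action $\alpha$.
\begin{itemize}
\item[\rm(i)] Each unitary representation of $G$ is a ground state
representation, for exactly one~$U$.
\item[\rm(ii)] All these representations are strict. Any unitary
$G^0$-equivalence $\cH_1^0\to\cH_2^0$ has a unique extension to a unitary
$G$-equivalence $\cH_1\to\cH_2$.
\item[\rm(iii)] If $G$ is a Lie group, then $G^0$ is connected, and a unitary
representation $\rho$ of $G^0$ is equivalent to some $\pi^0$ if and only if
$C_\alpha\subseteq C_\rho$.
\end{itemize}
\end{thm}

The proof in \cite{NR24} draws on the Borchers--Arveson Theorem, Arveson's
spectral subspaces, holomorphic induction, the connectedness of centralizers
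and the structure theory of compact non-Lie groups. For the existence
statement in (iii), which is the hardest part, it passes to root systems and
quotes the Cartan--Weyl Theorem on highest weights. That theorem is itself
the case of (iii) in which $G^0$ is a maximal torus.

We need none of these results. Besides elementary Lie theory and function
theory, we quote the Peter--Weyl Theorem, the complexification of a compact
matrix group and Riemann's theorem on removable singularities. The idea for
(iii) is as follows. Realize $G$ by unitary matrices and factor a generic
element of its complexification as $g=u_+mu_-$, with $u_\pm$ unipotent block
triangular and $m$ block diagonal. If $\rho=\pi^0$, then the compression of
$\pi(g)$ to $\cH^0$ has to be $\rho(m)$. We therefore start from the function
$g\mapsto\rho(m)$. The condition $C_\alpha\subseteq C_\rho$ bounds it by a
product of minors of $g$. Hence it has no poles, and its translates
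produce~$\pi$.

The following earlier work is closest to ours or supplies ideas that we use.
\begin{itemize}
\item Building representations from functions on the Gauss cell goes back to
Godement \cite{Go52} and Zhelobenko \cite{Zh73}. For reductive algebraic
groups one extends such a function by normality, after a rank one calculation
for each simple root \cite[II.2.6]{Ja03}. Proposition~\ref{prop:est} replaces
this calculation and the structure theory behind it. We do not know of an
earlier existence proof based on this estimate.
\item The weighted flag and the minors in that estimate are familiar devices
from geometric invariant theory \cite{Ke78} and from convexity theorems of
Kostant's type \cite{Ko73}.
\item The reordering argument in Lemma~\ref{lem:pbw} is the usual one behind
the Harish-Chandra projection. It occurs for irreducible representations in
\cite[\S 6.2]{NR24}, and Lemma~\ref{lem:nec} is a form of the second
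derivative computation in \cite[\S 3]{NR24}. The use of Liouville's Theorem in
Lemma~\ref{lem:unique} is standard for positive energy representations.
\item Niestijl \cite{Ni23} obtains strictness and unique extension for a large
class of infinite dimensional Lie groups, again by holomorphic induction.
\end{itemize}

Sections~\ref{sec:gs}, \ref{sec:strict} and \ref{sec:lie} prove parts (i),
(ii) and (iii), respectively. The first two treat Lie and non-Lie groups
together. Appendix~\ref{app} states the three quoted theorems. The results of
\cite{NR24} on non-compact groups are not considered here.

\subsection*{Notation}
\begin{itemize}
\item Representations are strongly continuous. Scalar products are conjugate
linear in the first variable, and $\|\cdot\|$ is the operator norm on matrices.
\item $\partial\rho(x)$ is the generator of $t\mapsto\rho(\exp tx)$. In finite
dimensions we write $\dd\rho(x)$ and extend $\dd\rho$ complex linearly.
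\item $P_0$ is the orthogonal projection onto $\cH^0$.
\end{itemize}

\section{Existence and uniqueness of ground states}\label{sec:gs}

In this section we prove Theorem~\ref{thm:main}(i). The compact group $G$
need not be connected yet.

\begin{lem}\label{lem:unique}
At most one $U$ makes $(\pi,\cH)$ a ground state representation.
\end{lem}

\begin{proof}
Suppose that $U$ and $V$ both do. For $\xi$ fixed by $U$, $\eta$ fixed by $V$
and $g\in G$, we have
\[
f(t):=\la\eta,\pi(\alpha_t(g))\xi\ra
=\la\eta,U_t\pi(g)\xi\ra=\la\eta,\pi(g)V_{-t}\xi\ra .
\]
As both generators are non-negative, the last two expressions extend $f$ to
bounded holomorphic functions on the upper and the lower half plane,
continuous up to $\R$. By the theorems of Morera and Liouville, $f$ is
constant. Since the vectors $\pi(g)\xi$ are total, $\eta$ is fixed by $U$.
Thus $U_t\pi(g)\eta=\pi(\alpha_t(g))\eta=V_t\pi(g)\eta$, and the vectors
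$\pi(g)\eta$ are total as well.
\end{proof}

\begin{thm}\label{thm:gs}
Each unitary representation of $G$ is a ground state representation. For a
direct sum $\pi=\bigoplus_j\pi_j$ we have $H=\bigoplus_jH_j$ and
$\pi^0=\bigoplus_j\pi_j^0$.
\end{thm}

\begin{proof}
First let $(\pi,\cH)$ be irreducible, hence finite dimensional, with character
$\chi$. The integer $\int_G\chi(\alpha_t(g))\overline{\chi(g)}\,dg$ depends
continuously on $t$, so it equals $1$. Therefore $\pi\circ\alpha_t$ is
conjugate to $\pi$ by a unitary operator, which is unique up to a phase. This
defines a homomorphism $\R\to\mathrm{PU}(\cH)$. It is continuous because
$\pi(G)$ spans $\End(\cH)$, so it lifts to a one-parameter group $e^{itH}$.
Subtract from $H$ its least eigenvalue. Then \eqref{eq:cov} holds and
$\ker H\ne\{0\}$, and this subspace generates $\cH$ by irreducibility.

A direct sum of ground state representations is one for $H=\bigoplus_jH_j$.
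Now apply Theorem~\ref{thm:pw} and Lemma~\ref{lem:unique}.
\end{proof}

\section{Strictness}\label{sec:strict}

From now on $G$ is connected. In this section we show that compression to the
ground states is controlled by $G^0$, and we deduce Theorem~\ref{thm:main}(ii).

Let $(\pi,\cH)$ be finite dimensional. Then $K:=\pi(G)$ is a compact connected
Lie subgroup of $\U(\cH)$, normalized by all $e^{itH}$. Let $\fk$ be its Lie
algebra and $\fk^0:=\{x\in\fk:[H,x]=0\}$. The operator $\ad H$ preserves
$\fk_\C=\fk+i\fk\subseteq\End(\cH)$ and is diagonalizable with real
eigenvalues. Sorting these by sign gives three subalgebras with
\begin{equation}\label{eq:tri}
\fk_\C=\fk^+\oplus\fk^0_\C\oplus\fk^-,\qquad(\fk^+)^*=\fk^- .
\end{equation}
Elements of $\fk^-$ strictly lower the eigenvalues of $H\geq 0$, so that
\begin{equation}\label{eq:kill}
\fk^-P_0=\{0\}=P_0\,\fk^+ .
\end{equation}

The next lemma is all that is needed to include non-Lie groups.

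\begin{lem}\label{lem:lift}
$\exp(\fk^0)\subseteq\pi(G^0)$.
\end{lem}

\begin{proof}
Fix $x\in\fk^0$. For a finite dimensional unitary representation $\sigma$ of
$G$, consider the closed set
\[
S_\sigma:=\{g\in G:\ \pi(g)=e^x,\ \ \sigma(\alpha_t(g))=\sigma(g)
\text{ for all }t\}.
\]
Restriction to $\cH$ maps the Lie algebra of $(\pi\oplus\sigma)(G)$ onto
$\fk$ and intertwines the semisimple operators $i\ad(H\oplus H_\sigma)$ and
$i\ad H$. So $x$ has a preimage $x'$ commuting with $H\oplus H_\sigma$. Any $g$
with $(\pi\oplus\sigma)(g)=e^{x'}$ belongs to $S_\sigma$, which is therefore
non-empty. As $S_\sigma\cap S_\tau=S_{\sigma\oplus\tau}$ and $G$ is compact,
some $g$ lies in every $S_\sigma$. The representations $\sigma$ separate
points, so $g\in G^0$.
\end{proof}

\begin{lem}\label{lem:pbw}
For a finite dimensional unitary representation $(\pi,\cH)$ we have:
\begin{itemize}
\item[\rm(a)] $P_0\pi(g)|_{\cH^0}\in\spann\pi^0(G^0)$ for all $g\in G$.
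\item[\rm(b)] $\cH^0=\{\xi\in\cH:\fk^-\xi=\{0\}\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\cA,\cA^\pm,\cA^0$ be the unital subalgebras of $\End(\cH)$ generated by
$\fk_\C,\fk^\pm,\fk^0_\C$. Since $K$ is connected, $K\subseteq\cA$. Reordering
products by means of commutators shows that $\cA$ is spanned by
$\cA^+\cA^0\cA^-$. Hence \eqref{eq:kill} gives $P_0\cA P_0=\cA^0P_0$. By
Lemma~\ref{lem:lift}, the algebra $\spann\pi(G^0)$ contains $\fk^0$, and
thus $\cA^0$. This proves (a).

In the same way, $\cH=\spann\cA\cH^0=\cH^0+\spann\fk^+\cH$, and the two
summands are orthogonal by \eqref{eq:kill}. So $\cH^0=(\fk^+\cH)^\perp$, which
is the joint kernel of $(\fk^+)^*=\fk^-$.
\end{proof}

\begin{thm}\label{thm:strict}
Let $(\pi_1,\cH_1)$ and $(\pi_2,\cH_2)$ be unitary representations of $G$. Any
unitary $G^0$-equivalence $A\colon\cH_1^0\to\cH_2^0$ extends uniquely to a
unitary $G$-equivalence. Every unitary representation $\pi$ of $G$ is strict,
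and $\pi^0$ is irreducible whenever $\pi$ is.
\end{thm}

\begin{proof}
Put $\varphi_j(g):=P_0\pi_j(g)|_{\cH_j^0}$. We claim that any bounded
$G^0$-intertwiner $A\colon\cH_1^0\to\cH_2^0$ satisfies
$A\varphi_1(g)=\varphi_2(g)A$. Decomposing $\pi_1$ and $\pi_2$ into
irreducibles and considering the blocks of $A$, we may assume that both are
finite dimensional (Theorem~\ref{thm:gs}). By Lemma~\ref{lem:pbw}(a), applied
to $\pi_1\oplus\pi_2$, the operator $\varphi_1(g)\oplus\varphi_2(g)$ is a
linear combination of operators $\pi_1^0(h)\oplus\pi_2^0(h)$, $h\in G^0$. The
claim follows.

If $A$ is unitary, then for $\xi,\eta\in\cH_1^0$ and $g,h\in G$,
\[
\la\pi_2(g)A\xi,\pi_2(h)A\eta\ra=\la A\xi,\varphi_2(g^{-1}h)A\eta\ra
=\la\xi,\varphi_1(g^{-1}h)\eta\ra=\la\pi_1(g)\xi,\pi_1(h)\eta\ra .
\]
So $\pi_1(g)\xi\mapsto\pi_2(g)A\xi$ defines a unitary $G$-equivalence, and it
is the only one extending $A$. For $\pi_1=\pi_2=\pi$ we obtain strictness,
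because $\pi^0(G^0)'$ is spanned by its unitary elements. The last assertion
follows from strictness and Schur's Lemma.
\end{proof}

\section{The positivity condition}\label{sec:lie}

In this section $G$ is a compact connected Lie group, and we prove
Theorem~\ref{thm:main}(iii). We fix a faithful unitary representation and
regard $G$ as a subgroup of $\U(n)$. By Theorem~\ref{thm:gs}, $\alpha_t$ is
conjugation by $e^{itH}$ for a hermitian matrix $H$. Thus $D=i\ad H$, and
$L:=G^0$ consists of the elements of $G$ commuting with $H$. As in
\eqref{eq:tri}, we write
\[
\g_\C=\g^+\oplus\g^0_\C\oplus\g^- .
\]
For a finite dimensional representation $\pi$ with generator $H_\pi$,
differentiating \eqref{eq:cov} gives
\begin{equation}\label{eq:dcov}
\dd\pi(Dx)=i[H_\pi,\dd\pi(x)]\qquad(x\in\g).
\end{equation}
In particular $\dd\pi(\g^\pm)=\fk^\pm$ in the notation of
Section~\ref{sec:strict}.

\subsection{Necessity}

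\begin{lem}\label{lem:nec}
$C_\alpha\subseteq C_{\pi^0}$ for every unitary representation $\pi$ of $G$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:gs} we may assume that $\pi$ is finite dimensional. Let
$\xi\in\cH^0$, $x\in\g$ and $\eta:=\dd\pi(x)\xi$. By \eqref{eq:dcov}, the
functional $\la\xi,\dd\pi(\cdot)\xi\ra$ vanishes on $D(\g)$, and
$\dd\pi(Dx)\xi=iH_\pi\eta$. Hence
\[
-i\la\xi,\dd\pi^0(p_0([Dx,x]))\xi\ra
=-i\la\xi,[\dd\pi(Dx),\dd\pi(x)]\xi\ra=2\la\eta,H_\pi\eta\ra\ge0.\qedhere
\]
\end{proof}

\subsection{The Gauss decomposition}

Let $L_\C\subseteq G_\C\subseteq\mathrm{GL}_n(\C)$ be the complexifications
from Theorem~\ref{thm:cx}. Write matrices in blocks with respect to the
eigenspaces of $H$, ordered by increasing eigenvalue. Then $L_\C$ is block
diagonal, $\g^+$ is strictly block lower triangular and $\g^-$ is strictly
block upper triangular. Let $\Delta(g)$ be the product of the leading
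principal block minors of $g$, and put
\[
\Omega:=\{g\in G_\C:\Delta(g)\ne0\}.
\]
Since $G_\C$ is connected, $\Omega$ is connected and dense
(Theorem~\ref{thm:riem}). By Gaussian elimination, $\Omega$ consists of those
$g\in G_\C$ which factor in $\mathrm{GL}_n(\C)$ as
\[
g=u_+(g)\,m(g)\,u_-(g),
\]
with $m(g)$ block diagonal and $u_+(g)$, $u_-(g)$ block lower and upper
triangular with identity diagonal blocks. The factors are unique and depend
holomorphically on $g$. Uniqueness implies that, for $g\in\Omega$,
\begin{equation}\label{eq:equiv}
m(gl)=m(g)\,l\quad(l\in L),\qquad m(ge^z)=m(g)\quad(z\in\g^-).
\end{equation}

\begin{lem}\label{lem:gauss}
For $g\in\Omega$ we have $m(g)\in L_\C$ and $u_\pm(g)\in\exp(\g^\pm)$. The
group $L$ is connected.
\end{lem}

\begin{proof}
By the Inverse Function Theorem, the products $e^ae^be^c$ with
$(a,b,c)\in\g^+\times\g^0_\C\times\g^-$ cover a neighborhood of $\1$ in $G_\C$.
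So the first assertion holds near $\1$. It is expressed by the vanishing of
holomorphic functions on $\Omega$: the polynomial equations of $L_\C$
evaluated at $m(g)$, and the linear equations of $\g^\pm$ evaluated at the
finite series $\log u_\pm(g)$. By the Identity Theorem it holds on all of
$\Omega$.

As $m$ is the identity on $L_\C\subseteq\Omega$, the space
$L\times i\g^0\cong L_\C=m(\Omega)$ is connected.
\end{proof}

\subsection{The estimate}

\begin{prop}\label{prop:est}
Let $(\rho,V)$ be a finite dimensional unitary representation of $L$ with
$C_\alpha\subseteq C_\rho$, extended holomorphically to $L_\C$. There is a
constant $c\ge0$ such that
\[
\|\rho(m(g))\|\le\max(\|g\|,\|g^{-1}\|)^{c}\qquad\text{for all }g\in\Omega .
\]
\end{prop}

\begin{proof}
Put $M:=\max(\|g\|,\|g^{-1}\|)\ge1$ and write $m(g)=le^x$ with $l\in L$ and
$x\in i\g^0$. Replacing $g$ by $l^{-1}g$ changes neither side of the
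inequality. So we may assume that
\[
g=u_+e^xu_-,\qquad u_\pm\in\exp(\g^\pm).
\]
Let $v\in V$ be a unit eigenvector for the largest eigenvalue of the hermitian
operator $\dd\rho(x)$. The trace form is a real scalar product on the space
$i\g^0$ of hermitian matrices. Hence there is a $y\in i\g^0$ with
\begin{equation}\label{eq:y}
\tr(yw)=\la v,\dd\rho(w)v\ra\qquad(w\in\g^0_\C).
\end{equation}
As $v$ is a unit vector, $\|y\|\le b$ for a constant $b$ that depends only on
$\rho$. The quantity to be estimated is
\[
\log\|\rho(e^x)\|=\la v,\dd\rho(x)v\ra=\tr(yx).
\]

Let $s_1<\dots<s_r$ be the eigenvalues of $y$. Let $F_j\subseteq\C^n$ be the
sum of its eigenspaces for $s_j,\dots,s_r$, and let $Q_j$ be the orthogonal
projection onto $F_j$. Then $Q_1=\1$ and
\begin{equation}\label{eq:abel}
y=s_1Q_1+\sum_{j=2}^r(s_j-s_{j-1})Q_j .
\end{equation}

\emph{Step 1: $x$ preserves each $F_j$.} Since $v$ is an eigenvector of
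$\dd\rho(x)$, we have for $w\in\g^0_\C$
\[
\tr([y,x]w)=\tr(y[x,w])=\la v,[\dd\rho(x),\dd\rho(w)]v\ra=0 .
\]
Taking $w=[y,x]^*$ shows that $[y,x]=0$.

\emph{Step 2: $\g^-$ preserves each $F_j$.} As $y$ commutes with $H$, the space
$\g^+$ is spanned by elements $z\neq0$ with $[H,z]=\lambda z$ and
$[y,z]=\nu z$, where $\lambda>0$ and $\nu\in\R$. For $a:=z-z^*\in\g$ we find
$[Da,a]=2i\lambda[z^*,z]\in\g^0$. This element lies in
$C_\alpha\subseteq C_\rho$, so $\dd\rho([z^*,z])\ge0$. By \eqref{eq:y},
\[
0\le\tr(y[z^*,z])=-\tr([y,z]z^*)=-\nu\tr(zz^*).
\]
Thus $\nu\le0$. Now $[y,z^*]=-\nu z^*$ shows that $z^*$ preserves each $F_j$,
and these elements $z^*$ span $\g^-$.

\emph{Step 3: Minors.} Both $u_-$ and $u_+^*$ lie in $\exp(\g^-)$, so they
restrict to unipotent operators on $F_j$. Therefore
\[
Q_jg|_{F_j}=(u_+^*|_{F_j})^*\,(e^x|_{F_j})\,(u_-|_{F_j})
\qquad\text{and}\qquad
e^{\tr(Q_jx)}=\det(Q_jg|_{F_j})\le M^n .
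\]
For $j=1$ we also have $e^{-\tr x}=\det(g^{-1})\le M^n$. Inserting these
bounds in \eqref{eq:abel}, we obtain
\[
\tr(yx)\le(|s_1|+s_r-s_1)\,n\log M\le3bn\log M .\qedhere
\]
\end{proof}

\subsection{Sufficiency}

\begin{thm}\label{thm:exist}
A unitary representation $(\rho,V)$ of $L$ is equivalent to some $\pi^0$ if
and only if $C_\alpha\subseteq C_\rho$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:nec} gives one direction. For the other, we may assume by
Theorems~\ref{thm:pw} and \ref{thm:gs} that $\rho$ is irreducible. The
holomorphic function $\varphi:=\rho\circ m$ on $\Omega$ is locally bounded in
$G_\C$ by Proposition~\ref{prop:est}. So it extends to a holomorphic function
$\varphi\colon G_\C\to\End(V)$ (Theorem~\ref{thm:riem}). By \eqref{eq:equiv}
and continuity,
\[
\varphi(\1)=\1,\qquad\varphi(gl)=\varphi(g)\rho(l),\qquad
\varphi(ge^z)=\varphi(g)\qquad(g\in G_\C,\ l\in L,\ z\in\g^-).
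\]
Let $G$ act on $L^2(G,V)$ by $(R(h)f)(g)=f(gh)$, and define
$J\colon V\to L^2(G,V)$ by $(Jv)(g):=\varphi(g)v$. The first two relations
show that $J$ is a non-zero $L$-intertwiner. Each $Jv$ is a smooth vector.
Since $\varphi$ is holomorphic, the complex linear extension of $\dd R$
satisfies
\[
(\dd R(z)Jv)(g)=\frac{d}{dt}\Big|_{t=0}\varphi(ge^{tz})v=0\qquad(z\in\g^-).
\]

By Theorem~\ref{thm:pw}, $R$ has an irreducible subrepresentation $(\pi,\cH)$
whose orthogonal projection $Q$ satisfies $QJ\ne0$. As $Q$ commutes with
$R(G)$, the map $QJ$ is an $L$-intertwiner whose range is annihilated by
$\dd\pi(\g^-)$. This range lies in $\cH^0$ by Lemma~\ref{lem:pbw}(b), and
$\pi^0$ is irreducible by Theorem~\ref{thm:strict}. Schur's Lemma now shows
that $\rho\cong\pi^0$.
\end{proof}

Together with Lemma~\ref{lem:gauss}, this completes the proof of
Theorem~\ref{thm:main}.

\begin{rem}
If $\alpha$ is generated by a regular element of $\g$, then $L$ is a maximal
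torus, and $C_\alpha\subseteq C_\rho$ says that the character $\rho$ is
antidominant \cite[\S 6.2]{NR24}. So the argument above includes a proof of
the Cartan--Weyl Theorem. For $G=\U(n)$, $H=\diag(0,1,\dots,n-1)$ and
$\rho(\diag(t_1,\dots,t_n))=\prod_jt_j^{k_j}$, the condition reads
$k_1\ge\dots\ge k_n$. Here $\varphi$ is the classical product
$\prod_j\Delta_j^{k_j-k_{j+1}}$ of leading principal minors, with $k_{n+1}=0$.
\end{rem}

\begin{ex}
Connectedness is needed in Theorem~\ref{thm:main}(ii). Let $G=\mathrm O(2)$ and
let $\alpha_t$ be conjugation by the rotation through the angle $t$, so that
$G^0=\mathrm{SO}(2)$. The characters $1$ and $\det$ are strict ground state
representations with $H=0$. For $\pi=1\oplus\det$, the commutant of
$\pi^0(G^0)$ is $M_2(\C)$, whereas $\pi(G)'$ consists of the diagonal matrices.
So $\pi$ is not strict. The arXiv version of \cite{NR24} asks whether
strictness always holds for periodic actions (\S 2.3) and whether it passes to
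direct sums (\S 5.3). Both answers are thus negative if disconnected groups
are admitted.
\end{ex}

\appendix
\section{The quoted theorems}\label{app}

We state the three classical results used above. Their proofs involve no
maximal tori or roots.

\begin{thm}[Peter--Weyl; {\cite[Ch.~5]{Fo95}}]\label{thm:pw}
Each unitary representation of a compact group is an orthogonal direct sum of
finite dimensional irreducible ones. The irreducible representations separate
points, and the characters of inequivalent ones are orthonormal. A compact Lie
group has a faithful finite dimensional unitary representation.
\end{thm}

\begin{thm}[Chevalley; {\cite[\S III.8]{BD85}}]\label{thm:cx}
Let $K\subseteq\U(n)$ be a closed subgroup, not necessarily connected, with Lie
algebra $\fk$. Then $K_\C:=K\exp(i\fk)$ is a complex algebraic subgroup of
$\mathrm{GL}_n(\C)$ with Lie algebra $\fk+i\fk$, and $(k,x)\mapsto ke^x$ is a
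homeomorphism $K\times i\fk\to K_\C$. Each finite dimensional unitary
representation $\rho$ of $K$ extends to a holomorphic representation of $K_\C$,
given by $\rho(ke^x)=\rho(k)e^{\dd\rho(x)}$.
\end{thm}

\begin{thm}[Riemann; {\cite[\S I.C]{GR65}}]\label{thm:riem}
Let $\Delta$ be a holomorphic function on a connected complex manifold $X$
which does not vanish identically. Then $\Omega=\{\Delta\ne0\}$ is connected
and dense. A holomorphic function on $\Omega$ that is bounded near each point
of $X$ extends holomorphically to $X$.
\end{thm}

\end{document}
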